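\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\dg}{\rightsquigarrow}

\begin{document}

\title[Weighted fat points]{Asymptotic postulation of general\\ weighted fat point schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unions of weighted fat points on a smooth complex polarized variety of dimension $n\ge2$. The number of points is arbitrary, and each point has its own weights and its own multiplicity. We prove that volume is the only obstruction to asymptotic interpolation, provided that at each point the ratio between the largest and the smallest weight exceeds an explicit constant depending only on the polarized variety. This determines the nef and pseudoeffective cones of all the corresponding very general weighted blow-ups of $\PP^n$.
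\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge2$. A {\em weight} is a vector $w=(w_1,\ldots,w_n)$ of positive integers with greatest common divisor $1$. We put
$$\Pi(w)=w_1\cdots w_n,\qquad |w|=w_1+\cdots+w_n,\qquad e(w)=\frac{\max_j w_j}{\min_j w_j}.$$
Local coordinates $z_1,\ldots,z_n$ at a point $P\in X$ determine a monomial valuation $\ord_w$ with $\ord_w(z_j)=w_j$. The {\em weighted fat point} of weight $w$ and multiplicity $m$ is the subscheme with ideal $\{f:\ord_w f\ge m\}$. Its length is asymptotic to $m^n/\Pi(w)$. For $w=(1,\ldots,1)$ it is the ordinary fat point $mP$.

The valuation depends only on the jets of order $\max_j w_j$ of the coordinates. Hence, for given weights $w^1,\ldots,w^r$, the choices of $r$ distinct points with such jets form an irreducible variety. The words {\em general} and {\em very general} refer to this variety. We denote by $\pi\colon\widetilde X\to X$ the weighted blow-up at the $r$ points and by $E_1,\ldots,E_r$ its exceptional divisors. For a line bundle $L$ on $X$ we have
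$$\Bigl(\pi^*L-\sum_i t_iE_i\Bigr)^n=L^n-\sum_i\frac{t_i^n}{\Pi(w^i)}.$$

For ordinary fat points of bounded multiplicity, Alexander and Hirschowitz \cite{AH} proved that a general union imposes the expected number of conditions in all large degrees. Ballico and Brambilla \cite{BB} gave an explicit bound for multiplicity at most $4$ in $\PP^3$; see \cite{BBCS} for multiplicity $5$. They also asked what happens when the multiplicities are allowed to grow in proportion to the degree. To first order, this is the problem of finding the nef cone of $\widetilde X$. For ordinary blow-ups of the plane, the answer is predicted by the Harbourne--Hirschowitz conjecture.

The case of many ordinary points of {\em equal} multiplicity was settled recently by OpenAI \cite{O1,O2,O3}. Those papers prove Nagata's conjecture and show that multipoint Seshadri constants are eventually maximal. Expositions with explicit bounds are given by Bruce \cite{Br}, Ito \cite{Ito} and Laface and Ugaglia \cite{LU}. For a {\em single} weighted point of the plane, a conjecture of Nagata type was formulated in \cite{DHKRS}. Tevelev \cite{Te} computes the cones of certain weighted blow-ups of the plane, and \cite[Appendix C]{Ito} gives sufficient conditions for the weighted Seshadri constant at one point to be maximal.

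Here we treat any number of weighted points, with no relation among their multiplicities. Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on $X$ and let $qL$ be very ample. Put
$$\delta=q^nL^n,\qquad C=(3\cdot18^n\,\delta)^{2n^3}.$$
Let $r\ge1$, let $w^1,\ldots,w^r$ be weights with $e(w^i)\ge C$ for every $i$, and let $\widetilde X$ be a very general weighted blow-up with these weights. Then for all real numbers $t_1,\ldots,t_r\ge0$:
\begin{itemize}
\item if $\sum_i t_i^n/\Pi(w^i)\le L^n$, then $\pi^*L-\sum_i t_iE_i$ is nef;
\item if $\sum_i t_i^n/\Pi(w^i)> L^n$, then $\pi^*L-\sum_i t_iE_i$ is not pseudoeffective.
\end{itemize}
\end{theorem}

The constant $C$ is independent of $r$, and the $t_i$ need be neither small nor comparable with each other. Thus we obtain entire cones, in arbitrary dimension and with arbitrarily large Picard number.

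\begin{corollary}\label{cones}
In the situation of Theorem \ref{main}, assume that $X$ has Picard number one, for instance $X=\PP^n$. Let $F=d\,\pi^*L-\sum_i t_iE_i$ with $d>0$ and $t_i\in\RR$. Then:
\begin{enumerate}
\item[(a)] $F$ is nef if and only if all $t_i\ge0$ and $\sum_i t_i^n/\Pi(w^i)\le d^nL^n$;
\item[(b)] $F$ is pseudoeffective if and only if $\sum_i \max(t_i,0)^n/\Pi(w^i)\le d^nL^n$;
\item[(c)] every prime divisor on $\widetilde X$ other than $E_1,\ldots,E_r$ is nef.
\end{enumerate}
\end{corollary}

The proof replaces spaces of sections by spaces of monomials with exponents in a simplex. We use two known operations on simplices: the nodal degeneration of \cite{O2,O3} and Dumnicki's cutting method \cite{Du}. The first changes the shape of a simplex only at the cost of making it thinner. The second, used directly, makes a piece of small volume very flat. The main new step is to split a simplex into pieces of {\em arbitrary} prescribed volumes whose shapes remain in a fixed compact set (Claims \ref{sliver} and \ref{split}). Each piece is then turned into the simplex of one weighted point (Claim \ref{ecc}). This last step is an algebraic counterpart of a theorem of Buse and Hind \cite{BH} on symplectic fillings by a thin ellipsoid. See \cite{Ev} for the relation between weighted blow-ups and ellipsoids.

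We do not answer the question of \cite{BB} as it was posed. Our results are sharp to first order, but in a fixed degree they leave an undecided range (Corollary \ref{post}). Moreover, for ordinary points the method needs each multiplicity to be repeated many times. The value of $C$ is also not optimized. On $\PP^n$ it cannot be taken smaller than about $2^n$ (Remark \ref{lower}), which suggests the following.

\begin{question}
Does Theorem \ref{main} hold on $\PP^n$ with $C=c^n$ for an absolute constant $c$?
\end{question}

Section 2 sets up the operations on convex bodies. Section 3 contains the proofs of Theorem \ref{main} and Corollary \ref{cones}. In Section 4 we derive bounds for the postulation in a fixed degree.

\section{Preliminaries}

Apart from Lemma \ref{cut}, the lemmas in this section are taken from \cite{O2,O3}, and we mostly follow the presentation of \cite{LU}. In those papers they are stated for ordinary jets of a single order. We include the proofs in the generality that we need.

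A {\em staircase} is a finite set $T\subset\NN^n$ such that $u\in T$ and $0\le u'\le u$ coordinatewise imply $u'\in T$. Let $V$ be a finite-dimensional space of holomorphic functions, or of sections of a line bundle, on a connected complex manifold of dimension $n$. We say that $V$ {\em interpolates} the staircases $T_1,\ldots,T_r$ if there are distinct points $P_1,\ldots,P_r$, with local coordinates centred at each of them, such that the map
$$V\longrightarrow\CC^{T_1}\oplus\cdots\oplus\CC^{T_r}$$
given by Taylor coefficients is surjective.

This property does not depend on local trivializations. It is preserved if we enlarge $V$ or shrink the staircases, and it holds for $V$ if it holds for the pullback of $V$ by an open embedding. Since it is expressed by the nonvanishing of a minor, it is stable under small perturbations of a basis of $V$ near the $P_i$. For the same reason the $P_i$ can be moved into any given dense open set.

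For a finite set $S\subset\ZZ^n$, let $\M(S)$ be the space of functions on $(\CC^*)^n$ spanned by the monomials with exponents in $S$. Given a monomial order and a nonzero power series $f$, let $\nu(f)$ be the least exponent occurring in $f$. We have $\nu(fg)=\nu(f)+\nu(g)$.

\begin{lemma}\label{initial}
Let $U$ be a connected complex manifold of dimension $p\le n$. Fix local coordinates $z$ at a point of $U$ and a monomial order on $\NN^p$. Let $V=\bigoplus_\gamma V_\gamma\,y^\gamma$ be a finite-dimensional space of functions on $U\times(\CC^*)^{n-p}$, where $V_\gamma\subset\OO(U)$ and $\gamma\in\ZZ^{n-p}$. Put
$$S=\{(\nu(f),\gamma):0\ne f\in V_\gamma\}.$$
Then $\#S=\dim V$, and $V$ interpolates every family of staircases that $\M(S)$ interpolates.
\end{lemma}

\begin{proof}
By Gaussian elimination each $V_\gamma$ has a basis with distinct least exponents, so $\#S=\dim V$.

There is $\lambda\in\RR_{>0}^p$ such that, for each basis element $f$, the exponent $\nu(f)$ is the unique minimizer of $\langle\lambda,\cdot\rangle$ on the support of $f$. Indeed, by Dickson's lemma this amounts to $\langle\lambda,u-u'\rangle>0$ for finitely many pairs $u\succ u'$. Since the order is compatible with addition, the convex hull of these differences does not contain $0$, and we can separate it from $0$.

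As $\tau\to0^+$, the function $\tau^{-\langle\lambda,\nu(f)\rangle}f(\tau^{\lambda_1}z_1,\ldots,\tau^{\lambda_p}z_p)\,y^\gamma$ tends locally uniformly to a nonzero multiple of $z^{\nu(f)}y^\gamma$. The assertion follows from stability under perturbations.
\end{proof}

For $a=(a_1,\ldots,a_n)\in\RR^n_{>0}$ we put
$$\Delta(a)=\Bigl\{u\in\RR^n_{\ge0}:\sum_j u_j/a_j\le1\Bigr\},\qquad v(a)=a_1\cdots a_n.$$
We call the $a_j$ the {\em axes} of $\Delta(a)$, and $v(a)$ its normalized volume.

Let $\mathbf a=(a^1,\ldots,a^r)$ be a finite family of such vectors. A sequence of spaces $(V_k)_{k\ge1}$ {\em carries} $\mathbf a$ if, for every $\theta\in(0,1)$ and all large $k$, the space $V_k$ interpolates the staircases $\theta k\Delta(a^i)\cap\ZZ^n$, $i=1,\ldots,r$. A convex body $P\subset\RR^n$ carries $\mathbf a$ if the sequence $\M(kP\cap\ZZ^n)$ does. The simplex $\Delta(a)$ carries $a$, because the span of the monomials in a staircase is invariant under translations of $\CC^n$.

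For convex bodies $P,Q_1,\ldots,Q_s$ we write
$$P\dg(Q_1,\ldots,Q_s)$$
if, whenever each $Q_i$ carries a family $\mathbf a_i$, the body $P$ carries the concatenation of $\mathbf a_1,\ldots,\mathbf a_s$. Such relations can be composed.

Finally, a sequence of finite sets $S_k\subset\ZZ^n$ {\em fills} a convex body $Q$ if, for every compact subset $K$ of the interior of $Q$, we have $kK\cap\ZZ^n\subset S_k$ for all large $k$.

\begin{lemma}\label{fill}
Let $Q$ be a convex body.
\begin{enumerate}
\item[(a)] If $(S_k)$ fills $Q$ and $Q$ carries $\mathbf a$, then $(\M(S_k))$ carries $\mathbf a$.
\item[(b)] If $S_k\subset kQ$, $S_k+S_l\subset S_{k+l}$ and $\#S_k=\operatorname{vol}(Q)k^n+o(k^n)$, then $(S_k)$ fills $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta<\theta'<1$, let $B$ be a closed ball in the interior of $Q$, and put $K=\theta'Q+(1-\theta')B$. This compact set lies in the interior of $Q$. For large $k$ the set $kK$ contains a lattice translate of $k'Q$, where $k'=\lfloor\theta'k\rfloor$. So $\M(S_k)$ contains a monomial multiple of $\M(k'Q\cap\ZZ^n)$. Since $\theta k/k'\to\theta/\theta'<1$, this space interpolates the required staircases for large $k$.

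(b) Choose $\epsilon>0$ such that the $\epsilon$-neighbourhood of $K$ lies in $Q$. Let $u\in kK\cap\ZZ^n$ with $k\ge2$, and put $k_1=\lfloor k/2\rfloor$, $k_2=k-k_1$. Every lattice point $u_1$ within distance $\epsilon k/3$ of $(k_1/k)u$ satisfies $u_1\in k_1Q$ and $u-u_1\in k_2Q$. The number of such points is at least a fixed positive multiple of $k^n$ for large $k$. Uniformly in $u$, only $o(k^n)$ of them have $u_1\notin S_{k_1}$ or $u-u_1\notin S_{k_2}$. Hence $u\in S_k$ for large $k$.
\end{proof}

In particular $P\dg gP+x$ for $g\in\mathrm{GL}_n(\ZZ)$ and $x\in\RR^n$. Indeed, $g$ comes from an automorphism of the torus, and the sets $(kP\cap\ZZ^n)+\lfloor kx\rfloor$ fill $P+x$. Thus we may permute axes freely.

The next lemma is the cutting method of \cite{Du}.

\begin{lemma}\label{cut}
If a hyperplane cuts a convex body $P$ into two convex bodies $Q_1,Q_2$, then $P\dg(Q_1,Q_2)$.
\end{lemma}

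\begin{proof}
Say that $\langle\lambda,\cdot\rangle\le c$ on $Q_1$ and $\langle\lambda,\cdot\rangle\ge c$ on $Q_2$, with $\lambda\ne0$. The sets $S_{i,k}$ of interior lattice points of $kQ_i$ fill $Q_i$. By Lemma \ref{fill}(a), it suffices to show that if each $\M(S_{i,k})$ interpolates a family of staircases, then $\M(S_{1,k}\cup S_{2,k})$ interpolates both families together.

Choose $S_i\subset S_{i,k}$ such that the $i$-th interpolation matrix, restricted to the columns in $S_i$, is square and invertible. Translate the points and coordinates of the second family by the torus element $(\tau^{\lambda_1},\ldots,\tau^{\lambda_n})$, with $\tau>0$. In the rows of that family this multiplies column $u$ by $\tau^{\langle\lambda,u\rangle}$. Expand the determinant with columns $S_1\cup S_2$ along those rows. The choice of columns $S_2$ gives a strictly larger power of $\tau$ than any other choice, and its coefficient is nonzero. So for large $\tau$ the determinant is nonzero and all the points are distinct.
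\end{proof}

The {\em compression} of a convex body $P$ along the basis vector $e_j$ is obtained by sliding each chord of $P$ parallel to $e_j$ until its lower endpoint lies in the hyperplane $u_j=0$. It is again a convex body.

\begin{lemma}\label{compress}
If $Q$ is the compression of $P$ along $e_j$, then $P\dg Q$.
\end{lemma}

\begin{proof}
A space spanned by $N$ consecutive powers of $x_j$ has vanishing orders $0,\ldots,N-1$ at $x_j=1$. Apply Lemma \ref{initial} to $\M(kP\cap\ZZ^n)$, with $U=\CC^*$ and $z=x_j-1$. The resulting sets fill $Q$, and Lemma \ref{fill}(a) applies.
\end{proof}

We will use the following slanted simplices. For $\ell>0$, $\mathbf h\in\RR_{>0}^{n-1}$ and $\mathbf s\in\RR^{n-1}$, put
$$\Sigma(\ell;\mathbf h;\mathbf s)=\conv\{0,\ \ell e_n,\ h_1e_1+s_1e_n,\ \ldots,\ h_{n-1}e_{n-1}+s_{n-1}e_n\}.$$

\begin{lemma}\label{slant}
Each of the following changes turns $\Sigma=\Sigma(\ell;\mathbf h;\mathbf s)$ into a simplex $\Sigma'$ with $\Sigma\dg\Sigma'$:
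\begin{enumerate}
\item[(a)] adding an integer multiple of $h_j$ to $s_j$;
\item[(b)] replacing $(\ell,h_j,s_j)$ by $(s_j,\ \ell h_j/s_j,\ \ell)$, provided that $s_j\ge\ell$;
\item[(c)] replacing $\mathbf s$ by $0$, so that $\Sigma'=\Delta(\mathbf h,\ell)$.
\end{enumerate}
Moreover, for $\ell_1,\ell_2>0$,
\begin{align}
\Delta(\mathbf h,\ell_1+\ell_2)&\dg\bigl(\Delta(\mathbf h,\ell_1),\ \Sigma(\ell_2;\mathbf h;-\ell_1,\ldots,-\ell_1)\bigr),\label{cut1}\\
\Delta(\mathbf h,\ell_1+\ell_2)&\dg\bigl(\Delta(\mathbf h,\ell_1),\ \Delta(\mathbf h,\ell_2)\bigr).\label{cut2}
\end{align}
\end{lemma}

\begin{proof}
Change (a) is a lattice shear, and (c) is the compression along $e_n$.

For (b) we compress along $e_j$. The slices of $\Sigma$ parallel to the $(u_n,u_j)$-plane are rescaled copies, translated along $e_n$, of the triangle with vertices $(0,0)$, $(\ell,0)$, $(s_j,h_j)$. The compression of this triangle has vertices $(0,0)$, $(s_j,0)$, $(\ell,\ell h_j/s_j)$.

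For \eqref{cut1}, cut by the hyperplane through $\ell_1e_n$ and the points $h_je_j$, and translate the second piece by $-\ell_1e_n$. Then (c) gives \eqref{cut2}.
\end{proof}

The main tool from \cite{O2,O3} is the following; see also \cite[Proposition 8.1]{Ito} and \cite[Section 1.5]{LU}.

\begin{lemma}\label{node}
If $0<h\le\min(A,B)/3$, then
$$\Delta(A,B,a_3,\ldots,a_n)\dg\Delta(h,AB/h,a_3,\ldots,a_n).$$
\end{lemma}

\begin{proof}
Put $c=\min(A/3,B/2)$ and $\ell=AB/c=\max(2A,3B)$. Then $h\le c$ and $\ell\ge6c$. Choose $\beta\in(0,c]$ with $\beta\equiv AB/h$ modulo $c\ZZ$, and put $\alpha=\ell-\beta$. Since $\beta\le c$, the point $(c,c)$ lies outside $\Delta(\alpha,\beta)$. Hence
$$Q=\conv\{(0,0),(\alpha,0),(c,c),(0,\beta)\}$$
is a quadrilateral of area $c(\alpha+\beta)/2=AB/2$.

Consider the irreducible cubic $g=x_2^2-x_1^2(1+x_1)$. Near the origin $g=\xi\eta$, where $\xi,\eta=x_2\mp x_1\sqrt{1+x_1}$ are local coordinates. The cubic is parametrized by $\psi(\tau)=(\tau^2-1,\tau(\tau^2-1))$. Near $\tau=-1$ and $\tau=1$, the map $\psi$ is a local isomorphism onto the $\xi$-axis and the $\eta$-axis respectively. Order the monomials $\xi^i\eta^{i'}$ by $i/\alpha+i'/\beta$, breaking ties lexicographically.

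Give $x_1,x_2$ the degrees $1/A,1/B$, so that $g$ has degree $1/c$. We show that a nonzero polynomial $f$ of degree at most $\kappa$ satisfies $\nu(f)\in\kappa Q$. Write $f=g^jf_0$ with $g\nmid f_0$. Then $f_0$ has degree at most $\kappa_0=\kappa-j/c$, and $f_0\circ\psi$ is a nonzero polynomial in $\tau$ of degree at most $\ell\kappa_0$. Its orders $i,i'$ at $-1$ and $1$ therefore satisfy $i\le\alpha\kappa_0$ or $i'\le\beta\kappa_0$. Both $\xi^i$ and $\eta^{i'}$ occur in $f_0$, so $\nu(f_0)\in\kappa_0\Delta(\alpha,\beta)$. It follows that
$$\nu(f)\in(j,j)+\kappa_0\Delta(\alpha,\beta)\subset\kappa Q.$$

Let $P=\Delta(A,B,a_3,\ldots,a_n)$ and $\widetilde Q=\conv(Q,a_3e_3,\ldots,a_ne_n)$. These bodies have the same volume. Apply Lemma \ref{initial} to $\M(kP\cap\ZZ^n)$, with $U=\CC^2$ and the coordinates $\xi,\eta$. We obtain sets $S_k\subset k\widetilde Q$ that satisfy the hypotheses of Lemma \ref{fill}(b). Thus $P\dg\widetilde Q$.

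Now use the lattice coordinates $(u_1-u_2,u_2)$ and compress along the second. The quadrilateral $Q$ becomes the triangle with vertices $(-\beta,0)$, $(\alpha,0)$, $(0,c)$. Up to a translation and a permutation of coordinates, $\widetilde Q$ becomes
$$\Sigma(\ell;\ c,a_3,\ldots,a_n;\ \beta,\ldots,\beta).$$
By Lemma \ref{slant}(a) we may replace $s_1=\beta$ by $AB/h\ge\ell$. Parts (b) and (c) of that lemma then give $\Delta(h,a_3,\ldots,a_n,AB/h)$.
\end{proof}

\begin{lemma}\label{flag}
If $\Delta(1/q,\ldots,1/q,q^{n-1}L^n)$ carries $\mathbf a$, then so does the sequence $H^0(X,kL)$.
\end{lemma}

\begin{proof}
General members $H_1,\ldots,H_{n-1}$ of $|qL|$ cut out a flag of smooth irreducible subvarieties, ending with a curve $\Gamma$. At a point of $\Gamma$ choose coordinates such that $z_j$ is an equation of $H_j$ for $j<n$. Let $S_k$ be the set of lexicographically least exponents of nonzero sections of $kL$.

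Take a section with least exponent $u$. By dividing and restricting successively along the flag, we obtain a nonzero section of $(k-q\sum_{j<n}u_j)L|_\Gamma$ that vanishes to order $u_n$ at the chosen point. Hence
$$u_n\le\Bigl(k-q\sum_{j<n}u_j\Bigr)q^{n-1}L^n,$$
so $S_k$ lies in $k$ times the given simplex. The simplex has volume $L^n/n!$, and $\#S_k=\hh^0(X,kL)$. We conclude by Lemmas \ref{fill} and \ref{initial}.
\end{proof}

\section{Proof of the main theorem}

We prove a slightly more general statement, in which repetition of a point can compensate for a small ratio of weights.

\begin{theorem}\label{general}
Let $L,\delta,C$ be as in Theorem \ref{main}, and let $\widetilde X$ be a very general weighted blow-up with arbitrary weights $w^1,\ldots,w^r$. Given $t_1,\ldots,t_r\ge0$, let $\rho_i$ be the number of indices $j$ with $(w^j,t_j)=(w^i,t_i)$. Assume that each $i$ satisfies one of the following conditions:
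\begin{enumerate}
\item[(I)] $\rho_i\,e(w^i)\ge C$;
\item[(II)] $w^i=(1,\ldots,1)$ and $\rho_i\ge54^n\delta$.
\end{enumerate}
Then the two conclusions of Theorem \ref{main} hold for $t_1,\ldots,t_r$.
\end{theorem}

The proof rests on four claims about simplices. We write $\min b$ for the smallest axis of $\Delta(b)$.

\begin{claim}\label{thin}
If $0<h_j\le(\min b)/3$ for $j=1,\ldots,n-1$, then
$$\Delta(b)\dg\Delta\bigl(h_1,\ldots,h_{n-1},\,v(b)/(h_1\cdots h_{n-1})\bigr).$$
\end{claim}

\begin{proof}
For $j=1,\ldots,n-1$, apply Lemma \ref{node} to the $j$-th and the last axis. The last axis increases at every step, so the hypothesis of the lemma always holds.
\end{proof}

Next we split off a simplex with equal axes. Its volume may be arbitrarily small, while the loss in the smallest axis of the remainder is bounded.

\begin{claim}\label{sliver}
Let $0<\mu\le h\le(\min b)/6$. Then there is $b'$ with $\min b'\ge h$ and $v(b')=v(b)-\mu^n$ such that
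$$\Delta(b)\dg\bigl(\Delta(b'),\ \Delta(\mu,\ldots,\mu)\bigr).$$
\end{claim}

\begin{proof}
Put $V=v(b)-\mu^n$ and $N=\lceil V/(3h/2)^n\rceil$. Since $V\ge(6^n-1)h^n$, we have $V/(3h/2)^n\ge4^n-1\ge15$. Hence
$$15\le N\le\frac{16}{15}\cdot\frac{V}{(3h/2)^n}.$$

For $y\in[h,3h/2]$, set $s_{n-1}=\mu$ and define, for $j=n-1,\ldots,1$,
\begin{equation}\label{rec}
h_j=y+\frac{s_j}{N},\qquad s_{j-1}=\frac{\mu s_j}{h_j}.
\end{equation}
Since $h_j\ge y\ge\mu$, we get
$$0<s_0\le s_1\le\cdots\le s_{n-1}=\mu,\qquad y\le h_j\le y+\frac h{15}<2h,\qquad s_0h_1\cdots h_{n-1}=\mu^n.$$
The function $G(y)=Ny\,h_1\cdots h_{n-1}$ is continuous and satisfies
$$G(h)\le N\Bigl(\frac{16}{15}\Bigr)^{n-1}h^n\le\Bigl(\frac{32}{45}\Bigr)^nV<V,\qquad G(3h/2)\ge N(3h/2)^n\ge V.$$
Fix $y$ with $G(y)=V$. Then $(Ny+s_0)h_1\cdots h_{n-1}=v(b)$. Since $2h\le(\min b)/3$, Claim \ref{thin} and \eqref{cut1} give
$$\Delta(b)\dg\Delta(\mathbf h,Ny+s_0)\dg\bigl(\Delta(\mathbf h,Ny),\ \Sigma(s_0;\mathbf h;-Ny,\ldots,-Ny)\bigr).$$

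We take $b'=(\mathbf h,Ny)$. It remains to treat the second piece. By \eqref{rec} we have $-Ny+Nh_j=s_j$, so Lemma \ref{slant}(a) turns this piece into $\Sigma(s_0;\mathbf h;s_1,\ldots,s_{n-1})$. Apply Lemma \ref{slant}(b) for $j=1,\ldots,n-1$, in this order. The $j$-th step changes the edge length from $s_{j-1}$ to $s_j$, and changes $h_j$ to $s_{j-1}h_j/s_j=\mu$. At the end the edge has length $s_{n-1}=\mu$, and Lemma \ref{slant}(c) gives $\Delta(\mu,\ldots,\mu)$.
\end{proof}

\begin{claim}\label{split}
Let $\lambda\ge1$, and let $v_1\ge\cdots\ge v_s>0$ have sum $v(b)$. Assume that $\min b\ge v_1^{1/n}/\lambda$. Then there are $b^1,\ldots,b^s$ such that
$$\Delta(b)\dg\bigl(\Delta(b^1),\ldots,\Delta(b^s)\bigr),\qquad v(b^i)=v_i,\qquad\min b^i\ge\frac{v_i^{1/n}}{18\lambda}.$$
\end{claim}

\begin{proof}
We use induction on $s$, keeping $\lambda$ fixed. Put $h=v_1^{1/n}/(6\lambda)$, so that $h\le(\min b)/6$. Let $p\ge1$ be the largest index with $v_p^{1/n}>\lambda h$, and let $\tau=v_{p+1}+\cdots+v_s$. Note that $v_i>h^n$ for $i\le p$.

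Suppose first that $\tau=0$ or $\tau\ge h^n$. By Claim \ref{thin} we can make the first $n-1$ axes equal to $h$. By \eqref{cut2} we can then split the simplex into pieces of normalized volumes $v_1,\ldots,v_p$ and, if $\tau>0$, one more of normalized volume $\tau$. Every piece has smallest axis $h$, so the first $p$ pieces are as required. If $\tau>0$, then $h\ge v_{p+1}^{1/n}/\lambda$, and the inductive hypothesis applies to the last piece.

Suppose now that $0<\tau<h^n$. Apply Claim \ref{sliver} with $\mu=\tau^{1/n}$. Since $\mu\ge v_{p+1}^{1/n}$, the inductive hypothesis applies to $\Delta(\mu,\ldots,\mu)$. By Claim \ref{thin} we can make the first $n-1$ axes of $\Delta(b')$ equal to $h/3$. We then split it by \eqref{cut2} into pieces of normalized volumes $v_1,\ldots,v_p$. Each of them has smallest axis $h/3=v_1^{1/n}/(18\lambda)$.
\end{proof}

\begin{claim}\label{ecc}
Let $\Lambda\ge1$ and $v(a)=v(b)$. Assume that
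$$\min b\ge\frac{v(b)^{1/n}}{\Lambda},\qquad\frac{\max a}{\min a}\ge(3\Lambda^n)^{2n^3}.$$
Then $\Delta(b)\dg\Delta(a)$.
\end{claim}

\begin{proof}
We use only Lemma \ref{node}, whose hypothesis is invariant under scaling. So we may assume that $v(a)=v(b)=1$, and also that $a_1\le\cdots\le a_n$. Put $c=\log(3\Lambda^n)$. We have $\Lambda^{-1}\le b_j\le\Lambda^{n-1}$, so $|\log b_j|\le c$ and $b_i\le\Lambda^nb_j$ for all $i,j$. From $a_1^{n-1}a_n\le1\le a_1a_n^{n-1}$ we get $\log a_n\ge2n^2c$ and $\log a_1\le-2n^2c$. Thus the numbers $y_j=\log(a_j/b_j)$ satisfy
$$\sum_jy_j=0,\qquad y_1\le-(2n^2-1)c,\qquad y_n\ge(2n^2-1)c.$$

Denote the current axes by $x_1,\ldots,x_n$, starting with $x=b$. A {\em transfer of $\tau$ from $i$ to $j$} replaces $(x_i,x_j)$ by $(x_ie^{-\tau},x_je^{\tau})$. Lemma \ref{node} allows it when $x_ie^{-\tau}\le\min(x_i,x_j)/3$. In particular it is allowed when
\begin{equation}\label{allowed}
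\tau\ge c,\qquad x_i\le b_i,\qquad x_j\ge b_j.
\end{equation}

Let $I=\{j:y_j\le-nc\}$ and $J=\{j:y_j\ge nc\}$, and let $R$ be the set of the remaining indices. Then $1\in I$, $n\in J$ and $\#R\le n-2$. For $j\in R$ put $\tau_j=(n+1)c-y_j$, so that $c<\tau_j<(2n+1)c$. Define
$$y'_1=y_1+\#R\,(n+1)c,\qquad y'_n=y_n-\sum_{j\in R}\tau_j,$$
and $y'_j=y_j$ for the other $j\in I\cup J$. Then
$$\sum_{j\in I\cup J}y'_j=0,\qquad y'_1\le-nc,\qquad y'_n\ge(n+1)c.$$

We make three rounds of transfers. First, for each $j\in R$, we transfer $(n+1)c$ from $1$ to $j$. This is allowed by \eqref{allowed}.

Second, put $\alpha_i=-y'_i-c\,\#J$ for $i\in I$ and $\beta_j=y'_j-c\,\#I$ for $j\in J$. These numbers are positive, and $\sum_i\alpha_i=\sum_j\beta_j=:\sigma$. For each pair $(i,j)\in I\times J$ we transfer $c+\alpha_i\beta_j/\sigma$ from $i$ to $j$. Again \eqref{allowed} applies. In total, $i$ gives $-y'_i$ and $j$ receives $y'_j$. After this round $x_j=a_j$ for all $j\in I\cup J$ other than $n$, and $x_n\ge b_ne^{(n+1)c}$.

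Third, for each $j\in R$, we transfer $\tau_j$ from $j$ to $n$, which changes $x_j$ into $a_j$. This is allowed because $\tau_j>\log3$ and
$$a_j<b_je^{nc}\le\Lambda^nb_ne^{nc}=\tfrac13\,b_ne^{(n+1)c}\le\tfrac13\,x_n.$$
Now $x_j=a_j$ for all $j<n$. Transfers preserve the product of the axes, so $x_n=a_n$ as well.
\end{proof}

We recall some standard properties of weighted blow-ups. The variety $\widetilde X$ has cyclic quotient singularities, and $\ord_{E_i}=\ord_{w^i}$. We have $(-E_i)^n=-1/\Pi(w^i)$. If $N$ is divisible by all the entries of $w^i$, then near $E_i$ the sheaf $\OO(-NE_i)$ is invertible and is generated by the functions $z_j^{N/w^i_j}$, $j=1,\ldots,n$.

\begin{proof}[Proof of Theorem \ref{general}]
Assume first that the $t_i$ are positive rational numbers with $\sum_it_i^n/\Pi(w^i)<L^n$. Choose $\theta\in(0,1)$ such that the vectors
$$a^i=\frac{t_i}{\theta}\Bigl(\frac1{w^i_1},\ldots,\frac1{w^i_n}\Bigr)$$
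satisfy $\sum_iv(a^i)=L^n$. We show that the sequence $H^0(X,kL)$ carries $(a^1,\ldots,a^r)$.

Group the indices into blocks according to the pair $(w^i,t_i)$. To a block $B$ containing $i$ we associate the vector $a^B$ obtained from $a^i$ by multiplying one of its largest entries by $\rho_i$. By \eqref{cut2}, the simplex $\Delta(a^B)$ carries $(a^i)_{i\in B}$. Moreover
$$\frac{\max a^B}{\min a^B}=\rho_i\,e(w^i),\qquad\sum_Bv(a^B)=L^n.$$

The vector $b=(1/q,\ldots,1/q,q^{n-1}L^n)$ has $v(b)=L^n$ and $\min b=v(b)^{1/n}/\delta^{1/n}$. Apply Claim \ref{split} with $\lambda=\delta^{1/n}$. It splits $\Delta(b)$ into simplices $\Delta(b^B)$, one for each block, with
$$v(b^B)=v(a^B),\qquad\min b^B\ge\frac{v(a^B)^{1/n}}{18\,\delta^{1/n}}.$$
For a block of type (I), Claim \ref{ecc} with $\Lambda=18\delta^{1/n}$ gives $\Delta(b^B)\dg\Delta(a^B)$. For a block of type (II) we have $a^B=(\mu,\ldots,\mu,\rho_i\mu)$, where
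$$\mu=\bigl(v(a^B)/\rho_i\bigr)^{1/n}\le(\min b^B)/3,$$
so the same relation follows from Claim \ref{thin}. Hence $\Delta(b)$ carries $(a^1,\ldots,a^r)$. By Lemma \ref{flag}, so does the sequence $H^0(X,kL)$.

Choose $k$ large and such that each $N_i=kt_i$ is an integer divisible by all the entries of $w^i$. For some choice of points $P_i$ and coordinates, the map
\begin{equation}\label{onto}
H^0(X,kL)\longrightarrow\bigoplus_{i=1}^r\OO_{X,P_i}/\{f:\ord_{w^i}f>N_i\}
\end{equation}
is surjective. By semicontinuity, it is surjective for a general choice.

For such a choice and for each $i$ and $j$, there is a section whose image in \eqref{onto} is $z_j^{N_i/w^i_j}$ at $P_i$ and zero at the other points. These sections belong to the linear system of $k(\pi^*L-\sum_it_iE_i)$, and they have no common zero on $E_1\cup\cdots\cup E_r$. So this divisor has nonnegative degree on every irreducible curve that meets some $E_i$. On any other curve its degree is that of $k\pi^*L$, which is positive. Thus $\pi^*L-\sum_it_iE_i$ is nef.

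There are countably many rational vectors $(t_i)$, so a very general blow-up works for all of them simultaneously. Every real vector that satisfies the hypotheses and $\sum_it_i^n/\Pi(w^i)\le L^n$ is a limit of rational vectors as above, chosen to be constant on its blocks. This proves the first conclusion.

Finally, suppose that $T=\sum_it_i^n/\Pi(w^i)>L^n$, and define $\kappa\in(0,1)$ by $\kappa^nT=L^n$. By the first conclusion, $F_0=\pi^*L-\kappa\sum_it_iE_i$ is nef. We have
\begin{equation}\label{negative}
F_0^{n-1}\cdot\Bigl(\pi^*L-\sum_it_iE_i\Bigr)=L^n-\kappa^{n-1}T<0,
\end{equation}
so $\pi^*L-\sum_it_iE_i$ is not pseudoeffective.
\end{proof}

Theorem \ref{main} follows, since under its hypothesis condition (I) holds for all $t_1,\ldots,t_r$.

\begin{proof}[Proof of Corollary \ref{cones}]
We may assume that $d=1$. A nef class has $t_i\ge0$, because $-E_i$ is ample on $E_i$. So (a) follows from Theorem \ref{main}.

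For (b), put $t_i^+=\max(t_i,0)$ and $T=\sum_i(t_i^+)^n/\Pi(w^i)$. If $T\le L^n$, then $F$ is the sum of a nef class and an effective one. If $T>L^n$, define $F_0$ as above using the $t_i^+$. Then \eqref{negative} still holds, so $F$ is not pseudoeffective.

For (c), a prime divisor other than the $E_i$ is the strict transform of a divisor on $X$. Its class therefore has $d>0$ and all $t_i\ge0$. By (b) and (a) it is nef.
\end{proof}

\section{Postulation in a fixed degree}

On $\PP^n$ we take $L=\OO(1)$ and $\delta=1$, so that $C=(3\cdot18^n)^{2n^3}$.

\begin{corollary}\label{post}
Let $Y\subset\PP^n$ be a general union of weighted fat points, of weights $w^i$ and multiplicities $m_i\ge1$. Let $\rho_i$ be the number of its components of type $(w^i,m_i)$, and assume that each $i$ satisfies {\rm(I)} or {\rm(II)}. Then for every $d\ge1$:
\begin{itemize}
\item if $\sum_i(m_i+|w^i|-1)^n/\Pi(w^i)<(d+n+1)^n$, then $\hh^1(\PP^n,\I_Y(d))=0$;
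\item if $\sum_im_i^n/\Pi(w^i)>d^n$, then $\hh^0(\PP^n,\I_Y(d))=0$.
\end{itemize}
\end{corollary}

\begin{proof}
By semicontinuity we may take $Y$ very general. Let $H$ be the pullback of the hyperplane class and put $D=dH-\sum_im_iE_i$, so that $\pi_*\OO(D)=\I_Y(d)$.

Under the second hypothesis $D$ is not pseudoeffective by Theorem \ref{general}. Under the first, the same theorem shows that
$$D-K_{\widetilde X}=(d+n+1)H-\sum_i(m_i+|w^i|-1)E_i$$
is nef. Its top self-intersection is positive, so it is also big. Since $\widetilde X$ has quotient singularities, Kawamata--Viehweg vanishing for $\mathbf Q$-Cartier Weil divisors gives $H^1(\widetilde X,\OO(D))=0$. By the Leray spectral sequence, $H^1(\PP^n,\I_Y(d))$ injects into this group.
\end{proof}

For ordinary fat points, Corollary \ref{post} applies to any number of distinct multiplicities, provided that each of them occurs at least $54^n$ times. The next remark shows that exponential growth in $n$ cannot be avoided in either of our hypotheses.

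\begin{remark}\label{lower}
Take one point of $\PP^n$ with weight $w=(1,a,\ldots,a)$, where $2\le a<2^n$. The class $H-tE$ has top self-intersection zero for $t=a^{(n-1)/n}$. On the line tangent to the $z_1$-axis, the coordinate $z_1$ has order $1$ and the other coordinates have order at least $2$. So the strict transform of this line has intersection number at least $2/a$ with $E$. The degree of $H-tE$ on it is at most $1-2a^{-1/n}<0$. Hence the conclusion of Theorem \ref{main} fails for this weight, which has $e(w)=a$.

Likewise, take $\rho$ ordinary points with $2\le\rho<2^n$. The class $H-\rho^{-1/n}\sum_iE_i$ has top self-intersection zero, but it is negative on the line through two of the points. So the integer $54^n$ in (II) cannot be replaced by any integer smaller than $2^n$.
\end{remark}

\end{document}
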